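\documentclass{amsart}
\usepackage{amssymb,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname*{osc}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Axisymmetric miscible displacement]{On global regularity for three-dimensional miscible displacement with axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peaceman's model of miscible displacement couples Darcy's law to a transport equation whose dispersion tensor grows linearly with the velocity. It has global weak solutions, but their regularity and uniqueness are long-standing problems.

We prove global well-posedness for pressure-driven axisymmetric flow through a three-dimensional cylindrical core, for every mobility ratio and for data of any size. We also show, without symmetry, that no singularity forms at an interior point near which the velocity stays in an acute cone. Both results rest on the maximum principle for the concentration, combined with estimates that do not involve the size of the velocity.
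\end{abstract}
\maketitle

\section{Introduction}
The displacement of one incompressible fluid by another, miscible with it, in a porous medium is modelled by the system \cite{Peaceman}
\begin{equation}\label{darcy}
u=-\frac{k(x)}{\mu(c)}\nabla P,\qquad \dv u=0,
\end{equation}
\begin{equation}\label{conc}
\phi(x)\,\partial_tc+u\cdot\nabla c=\dv\big(\phi(x)D(u)\nabla c\big),\qquad c(\cdot,0)=c_0 .
\end{equation}
The unknowns are the concentration $c$, the pressure $P$ and the Darcy velocity $u$. The matrix $D$ is the Bear--Scheidegger tensor
\[
D(u)=(d_m+d_t|u|)I+(d_l-d_t)\frac{u\otimes u}{|u|},\qquad d_m,d_l,d_t>0 .
\]
The permeability $k$, the porosity $\phi$ and the viscosity $\mu\colon[0,1]\to\R$ are assumed to be positive Lipschitz functions. We place no restriction on the mobility ratio $\max\mu/\min\mu$.

We work in the periodic core
\[
\Omega=\{x_1^2+x_2^2<1\}\times(\R/\ell\mathbb Z),
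\]
with cylindrical coordinates $(r,\theta,z)$. The wall is impermeable, and the flow is driven by a prescribed mean pressure gradient $G\in C([0,\infty))$:
\begin{equation}\label{bc}
u\cdot n=D(u)\nabla c\cdot n=0\ \text{ on }\partial\Omega,\qquad P+G(t)z\ \text{ is periodic in }z .
\end{equation}

Global weak solutions of Peaceman's model were constructed by Feng \cite{Feng} in two dimensions and by Chen and Ewing \cite{CE} in three; see also \cite{AZ,DT}. Uniqueness is known for strong solutions \cite{Feng}, and optimal error estimates for numerical schemes assume that such a solution exists \cite{CLLS,LS}.

The obstacle to constructing one is circular. The maximum principle bounds $c$, but $u$ need not be bounded unless $c$ is continuous. The De Giorgi--Nash theorem would give continuity of $c$, but it requires a bound on $D(u)$.

The closest earlier results that we know are due to Xu. He obtained global strong solutions for a planar, gravity-driven model with constant viscosity \cite{Xu1}. For variable viscosity he proved partial regularity \cite{Xu2}: the pressure gradient has arbitrarily high integrability near any point at which the averages of $|\nabla P|^2$ over small balls remain bounded, uniformly in time. We know of no earlier large-data regularity theorem for a three-dimensional flow with this tensor and an arbitrary mobility ratio.

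Our main result is the following. Regular solutions are defined in Section~\ref{sec:reg}; in particular their concentration and velocity are continuous on $\overline\Omega\times[0,T]$ for every $T$ in the interval of existence.

\begin{theorem}\label{main}
Let $c_0$ be Lipschitz with $0\le c_0\le1$, and suppose that $k$, $\phi$ and $c_0$ are independent of $\theta$. Then \eqref{darcy}--\eqref{bc} has a regular solution on $[0,\infty)$. It is axisymmetric, and it is unique among all regular solutions.
\end{theorem}

The problem does not reduce to a uniformly elliptic planar one. The equations in the meridian plane degenerate on the axis, and a concentration of the flow at a point of the axis is three-dimensional.

The same method gives a criterion that requires no symmetry. As in the theorem of Constantin and Fefferman on the direction of vorticity \cite{CF}, only a direction is constrained.

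\begin{theorem}\label{cone}
Consider a regular solution on $[0,T)$, $T<\infty$, and let $x_0\in\Omega$. Suppose that there are $\kappa\in(0,1)$ and unit vectors $e(t)$ such that
\[
u(x,t)\cdot e(t)\ge\kappa|u(x,t)|
\]
for all $x$ near $x_0$ and all $t$ near $T$. Then $c(\cdot,t)$ and $u(\cdot,t)$ stay bounded in $C^\alpha$ near $x_0$ as $t\to T$, for some $\alpha>0$.
\end{theorem}

We do not settle global regularity for arbitrary three-dimensional flows, and we do not treat wells or gravity.

In Section~\ref{sec:geom} we isolate two properties of the pressure that hold in both situations. They give no upper bound on $|u|$. In Section~\ref{sec:global} we show that they nevertheless exclude singularities. The idea is that a value of $c$ close to its maximum cannot enter a ball on which $c$ was small without first filling a ball twice as large. The same holds for the minimum. At a discontinuity the two extremes would therefore alternate on ever larger balls within an arbitrarily short time, which is impossible.

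We use De Giorgi's iteration with a change of time in the spirit of DiBenedetto's intrinsic scaling \cite{DiB}, and the stopping-time argument of John and Nirenberg \cite{JN}. Univalence of pressure--stream function maps is a familiar planar tool \cite{AN}. Harnack's inequality in cones of monotonicity is borrowed from free boundary theory \cite{CS}. Compactness of the velocity, deduced from the dispersive energy, appears in \cite{AZ}.

Throughout, $w(E)=\int_Ew$ and $w_E=\fint_Ew$. For a ball or cube $B$, we write $LB$ for its concentric dilate. We use the following standard facts about solutions of $\dv(A\nabla P)=0$ with $A$ bounded, measurable and uniformly elliptic \cite{GT,Meyers}: Harnack's inequality, the De Giorgi estimate, and
\begin{equation}\label{meyers}
\frac{\osc_BP}{\operatorname{diam}B}+\Big(\fint_B|\nabla P|^{q_0}\Big)^{1/q_0}\le C\fint_{2B}|\nabla P|\le C\,\frac{\osc_{4B}P}{\operatorname{diam}B}
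\end{equation}
for some $q_0>2$. Here $C$ and $q_0$ depend only on the ellipticity.

\section{Local solutions and the geometry of the flow}\label{sec:geom}
\subsection{Regular solutions}\label{sec:reg}
A weak solution of \eqref{darcy}--\eqref{bc} is \emph{regular} on $[0,T]$ if $0\le c\le1$, both $c$ and $u$ are continuous on $\overline\Omega\times[0,T]$, and $\nabla c\in L^q(\Omega\times(0,T))$ for all $q<\infty$. It is regular on $[0,T)$ if it is regular on every shorter closed interval. The pressure is determined up to a function of time.

Testing \eqref{darcy} with $P+Gz$ and \eqref{conc} with $c$ gives, on bounded time intervals,
\begin{equation}\label{energy}
\sup_t\int_\Omega|\nabla P|^2+\iint(1+|u|)|\nabla c|^2\le C .
\end{equation}

\begin{proposition}\label{local}
For every Lipschitz $c_0$ with $0\le c_0\le1$ there is a unique regular solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $u$ is unbounded on $\Omega\times[0,T^*)$. If $k,\phi,c_0$ are axisymmetric, so is the solution.
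\end{proposition}
\begin{proof}
Fix $N$ and $T$, and replace $u$ in \eqref{conc} by $u\min(1,N/|u|)$. Given a continuous $\tilde c$ with values in $[0,1]$, solve \eqref{darcy} with viscosity $\mu(\tilde c)$, and then solve the truncated linear equation. Its solution takes values in $[0,1]$ and has a H\"older bound independent of $\tilde c$ \cite{LSU}. It depends continuously on $\tilde c$, since the velocity does so in $L^2$. Schauder's fixed point theorem gives a solution $(c^N,u^N)$ of the truncated system.

By the elliptic Schauder estimates, $u^N(t)$ is bounded in $C^\alpha(\overline\Omega)$. It is continuous in time with values in $L^2$, and hence is jointly continuous. The $L^q$ theory for parabolic equations with continuous coefficients now gives $\nabla c^N\in L^q$ for all $q<\infty$.

Let $\xi=c_1-c_2$ be the difference of two such solutions. The $L^3$ estimate for the pressure equation gives
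\[
\|u_1-u_2\|_{L^3}\le C\|\xi\|_{L^3}\le C\|\xi\|_{L^2}^{1/2}\|\xi\|_{H^1}^{1/2}.
\]
Both $D$ and the truncation are Lipschitz. Testing with $\xi$ and using Young's inequality, we obtain
\begin{equation}\label{stab}
\frac{d}{dt}\int\phi\,\xi^2\le C\big(1+\|\nabla c_2\|_{L^6}^4\big)\int\phi\,\xi^2 .
\end{equation}
So the truncated problem has a unique solution. Every regular solution solves the truncated problem for large $N$, which gives uniqueness and the preservation of symmetry. Conversely, $c^N$ is a regular solution for as long as $|u^N|\le N$. This gives local existence and the continuation criterion.
\end{proof}

\subsection{Unbranched points}
Let the solution be regular on $[0,T)$, $T<\infty$, and fix $x_0\in\overline\Omega$. If $x_0\in\Omega$, we use Cartesian coordinates $y$ centred at $x_0$. If $x_0\in\partial\Omega$, we use $y=(1-r,\theta-\theta_0,z-z_0)$ and extend $c$ and $P$ evenly across $y_1=0$. In both cases, in a ball about the origin,
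\begin{equation}\label{chart}
\dv(A\nabla P)=0,\qquad A=\frac{K(y)}{\mu(c)},\qquad \sigma(y)\partial_tc+b\cdot\nabla c=\dv(\mathcal D\nabla c).
\end{equation}
Here $K$ is Lipschitz and positive definite, and $K(0)$ is a multiple of the identity. (At the wall, $K$ is the even extension of $k\operatorname{diag}(r,1/r,r)$.) Moreover $\mathcal D$ is symmetric, and
\[
C^{-1}\le\sigma\le C,\qquad C^{-1}wI\le\mathcal D\le CwI,\qquad |b|\le Cw,\qquad\text{where } w:=1+|\nabla P|.
\]

We call $(x_0,T)$ \emph{unbranched} if there are $\rho_0>0$ and $t_0<T$ with the following properties.
\begin{itemize}
\item[(A)] There is a constant $C$ such that $\int_{2B}|\nabla P|^2\le C\int_B|\nabla P|^2$ for all balls $B\subset B_{\rho_0}$ and all $t\in(t_0,T)$.
\item[(B)] Let $t_n\in(t_0,T)$, $y_n\to0$ and $\rho_n\to0$. Suppose that $A(y_n+\rho_n\,\cdot,t_n)$ converges locally in measure to a constant multiple of $I$. Suppose also that, for some constants $\alpha_n$ and $\beta_n$, the functions $P_n=\alpha_nP(y_n+\rho_n\,\cdot,t_n)+\beta_n$ converge in $H^1_{\rm loc}(\R^3)$. Then their limit $P_\infty$ is affine.
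\end{itemize}
The limit in (B) is always harmonic. Neither condition changes if $P$ is multiplied by a non-vanishing function of time.

\subsection{Flows confined to a cone}
\begin{proposition}\label{coneprop}
Under the hypotheses of Theorem~\ref{cone}, $(x_0,T)$ is unbranched.
\end{proposition}
\begin{proof}
Fix $t$ and put $f=-P$, so that $\nabla f\cdot e\ge\kappa|\nabla f|$. Then $f$ is non-decreasing along every unit vector within distance $\kappa$ of $e$. These vectors generate a cone $\mathcal C$ that contains the balls $B_{\kappa s/2}(se)$, $s>0$.

Take a small ball $B_\rho(y)$ and set $y^\pm=y\pm16\kappa^{-1}\rho e$. Then $f(y^-)\le f\le f(y^+)$ on $B_{8\rho}(y)$. The solution $f-f(y)$ is non-negative in $y+\mathcal C$, so a Harnack chain along the axis of the cone gives
\[
f(y^+)-f(y)\le C\big(f(y+\rho e/4)-f(y)\big).
\]
The same argument applies to $f(y)-f(y^-)$. Hence $\osc_{B_{8\rho}(y)}P\le C\osc_{B_{\rho/2}(y)}P$, and (A) follows from \eqref{meyers}.

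In the setting of (B), a subsequence gives a unit vector $e$ with $\partial_eP_\infty\ge\kappa|\nabla P_\infty|$. The non-negative harmonic function $\partial_eP_\infty$ is constant. So $\nabla P_\infty$ is bounded, and therefore constant.
\end{proof}

\subsection{Axisymmetric flows}
We recall three facts about planar maps \cite{AIM}.
\begin{itemize}
\item A non-constant quasiregular map is open and discrete, with positive local index.
\item If $\Phi$ is $K_0$-quasiconformal on a disc $4\Delta$, then $|\Phi(2\Delta)|\le C(K_0)|\Phi(\Delta)|$.
\item A sequence of $K_0$-quasiconformal maps that is bounded in $H^1_{\rm loc}$ has a locally uniformly convergent subsequence, and the limit is constant or injective.
\end{itemize}

\begin{proposition}\label{axiprop}
For an axisymmetric regular solution on $[0,T)$, every point $(x_0,T)$ with $x_0\in\overline\Omega$ is unbranched.
\end{proposition}
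\begin{proof}
At times when $G=0$ the pressure is constant, and there is nothing to prove. We may therefore fix a time and normalize $G=1$. Put $a=k/\mu(c)$. The constants below depend only on $\ell$ and on the upper and lower bounds for $a$.

\emph{Step 1: univalence.} Let $\psi(z,r)=\int_0^rs\,u_z(z,s)\,ds$, so that $\partial_r\psi=ru_z$ and $\partial_z\psi=-ru_r$. Then $\psi=0$ on the axis, and $\psi$ equals a constant $\Psi$ on the wall. Testing \eqref{darcy} with $P+z$ gives
\[
2\pi\ell\,\Psi=\int_\Omega u_z=\int_\Omega a|\nabla P|^2>0 .
\]
The map $\Phi(z,r)=(-P,\psi)$ has Jacobian $ra|\nabla P|^2$ and is locally quasiregular on $\R\times(0,1)$. Since it is open and $\psi$ is periodic, we have $0<\psi<\Psi$ in this strip.

As $P+z$ is bounded, the linear homotopy from $\Phi$ to $(z,\Psi r)$ is a proper homotopy of maps $\R\times(0,1)\to\R\times(0,\Psi)$. So $\Phi$ has degree one, and it is injective. It remains injective on $\R\times(0,2)$ if we extend $P$ and $\Psi-\psi$ across $r=1$ as an even and an odd function respectively.

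Let $0<r_*\le1$. On a disc of radius $r_*/2$ centred on the line $r=r_*$, the map $(-P,\psi/r_*)$ is quasiconformal with bounded distortion, and its Jacobian is comparable to $|\nabla P|^2$. Thus
\begin{equation}\label{discs}
\int_{2\Delta}|\nabla P|^2\,dz\,dr\le C\int_\Delta|\nabla P|^2\,dz\,dr
\end{equation}
for discs $\Delta$ centred on that line with radius at most $r_*/8$.

Consider a three-dimensional ball whose radius is at most one hundredth of the distance from its centre to the axis. By symmetry and \eqref{discs}, the average of $|\nabla P|^2$ over the ball is comparable to its average over the corresponding meridian disc. This proves (A) for such balls, and hence at every point off the axis.

\emph{Step 2: doubling on the axis.} Fix $z_*$, and let $\rho\le1/2$. Let $E(\rho)$ be the average of $|\nabla P|^2$ over the ball of radius $\rho$ centred on the axis at height $z_*$. Let $F(\rho)$ be its average over the meridian disc with centre $(z_*,\rho)$ and radius $\rho/8$.

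For $\rho\le1/4$, chaining \eqref{discs} gives $F(2\rho)\le C_0F(\rho)$. It also bounds the contribution of $\{r>\tau\rho\}$ to $E(\rho)$ by $C_\tau F(\rho)$, for each $\tau\in(0,1)$. The remaining part of the ball has relative volume $O(\tau^2)$, so \eqref{meyers} and H\"older's inequality give
\[
E(\rho)\le C_\tau F(\rho)+C\tau^{2-4/q_0}E(2\rho).
\]
Choose $\tau$ with $CC_0\tau^{2-4/q_0}\le1/2$. Then
\begin{equation}\label{ratio}
\frac{E(\rho)}{F(\rho)}\le C_\tau+\frac12\,\frac{E(2\rho)}{F(2\rho)} .
\end{equation}
For $\rho\in[1/4,1/2]$, the energy estimate gives $E(\rho)\le C$. Also $F(\rho)\ge C^{-1}$, by chaining \eqref{discs} and using $\int_0^\ell|\partial_zP|^2\,dz\ge\ell$ on each line $r=\text{const}$. Iterating \eqref{ratio} yields $E(\rho)\le CF(\rho)$ for all $\rho\le1/2$.

Now let $B$ have radius $\rho\le1/300$, with centre at height $z_*$ and within $100\rho$ of the axis. The average of $|\nabla P|^2$ over $2B$ is at most $CE(102\rho)\le CF(\rho)$. On the other hand, $B$ contains a ball of radius $\rho/400$ whose centre is at least $\rho/2$ from the axis. By Step 1, the average over that ball is at least $F(\rho)/C$. This completes the proof of (A).

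\emph{Step 3: limits.} Take a sequence as in (B), and let $r_n$ be the distance from the centre to the axis. After passing to a subsequence there are two cases.

Suppose first that $r_n/\rho_n\to\infty$. Then $P_\infty$ is independent of the limiting azimuthal direction. Rescale the maps of Step 1 so that their first components are $-P_n$, and normalize the second components by $r_n$ and the limit of $a$. Up to translations, these maps are quasiconformal with bounded distortion on discs exhausting the plane, and are bounded in $H^1_{\rm loc}$. Their limit satisfies the Cauchy--Riemann equations and is constant or injective. It is therefore affine, and so is $P_\infty$.

Suppose instead that $r_n/\rho_n$ is bounded. Then $P_\infty$ is symmetric about a vertical line, from which we now measure $r$. The inequality $\psi\ge0$ passes to the limit, and shows that
\[
f(z,r)=r^{-2}\int_0^rs\,\partial_zP_\infty(z,s)\,ds
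\]
has one sign. This function is smooth and even in $r$. Since $P_\infty$ is harmonic, it satisfies $f_{rr}+3r^{-1}f_r+f_{zz}=0$. It is thus an entire harmonic function of one sign on $\R^5$, and so is constant. Hence $\partial_zP_\infty$ is constant. Harmonicity then gives $\partial_r(r\partial_rP_\infty)=0$, so $\partial_rP_\infty=0$.
\end{proof}

\section{Global well-posedness}\label{sec:global}
The main results follow from two local theorems. In both, the solution is regular on $[0,T)$, $T<\infty$, and no symmetry is assumed.

\begin{theorem}\label{limit}
If $(x_0,T)$ is unbranched, then $c(x,t)$ has a limit as $x\to x_0$ and $t\uparrow T$.
\end{theorem}

\begin{theorem}\label{holder}
If $(x_0,T)$ is unbranched, then $c(\cdot,t)$ and $u(\cdot,t)$ stay bounded in $C^\alpha$ near $x_0$ as $t\uparrow T$, for some $\alpha>0$.
\end{theorem}

We fix an unbranched point and work with \eqref{chart} in $B_{\rho_*}\times(t_0,T)$. The radius $\rho_*\le1$ is a small fraction of $\rho_0$, and will be decreased finitely many times. Constants may depend on the solution and on the point, but never on the time or on the ball considered.

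\subsection{Estimates for the speed}
Time is fixed in this subsection. By (A) and \eqref{meyers},
\begin{equation}\label{RH}
\Big(\fint_Bw^2\Big)^{1/2}\le Cw_B,\qquad w(2B)\le Cw(B).
\end{equation}
A weight satisfying a reverse H\"older inequality is of class $A_\infty$ \cite{CoF}. Thus there is $p\ge1$ such that, for balls $B\subset B_{\rho_*}$ and measurable $E\subset B$,
\begin{equation}\label{Ainf}
C^{-1}\Big(\frac{|E|}{|B|}\Big)^{p}\le\frac{w(E)}{w(B)}\le C\Big(\frac{|E|}{|B|}\Big)^{1/2}.
\end{equation}

The first lemma uses only the pressure equation.

\begin{lemma}\label{FK}
If $f\in H^1_0(B_{\rho_*})$ is bounded and $E=\{f\neq0\}$, then
\[
\int wf^2\le C|E|^{2/3}\int w|\nabla f|^2 .
\]
\end{lemma}
\begin{proof}
Let $F=f^2\nabla P$. Both $\dv(AF)$ and $\curl F$ are bounded by $C|f||\nabla f||\nabla P|$. Write $F=\nabla h+Y$ in $\R^3$, with $\dv Y=0$. Then $\|h\|_{L^6}\le C\|F\|_{L^2}$ and $\|Y\|_{L^2}\le C\|\curl F\|_{L^{6/5}}$. Since
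\[
\int AF\cdot F=-\int h\dv(AF)+\int AF\cdot Y,
\]
we obtain $\|F\|_{L^2}\le C\big\||\nabla P|f\nabla f\big\|_{L^{6/5}}$. Adding Sobolev's inequality for $f^2$ and using H\"older's inequality,
\[
\|wf^2\|_{L^2}\le C\|w^{1/2}\nabla f\|_{L^2}\|w^{1/2}f\|_{L^3}\le C|E|^{1/12}\|w^{1/2}\nabla f\|_{L^2}\|wf^2\|_{L^2}^{1/2}.
\]
So $\|wf^2\|_{L^2}\le C|E|^{1/6}\int w|\nabla f|^2$. The result follows from the Cauchy--Schwarz inequality on $E$.
\end{proof}

Condition (B) is used only through the next lemma.

\begin{lemma}\label{flat}
For each $\eps>0$ there are $L\ge1$ and $\delta\in(0,1)$ such that the following holds if $\rho_*$ is small enough. If $Q$ is a cube with $LQ\subset B_{\rho_*}$, and
\[
|\{|c-c_*|>\delta\}\cap LQ|\le\delta|Q|
\]
for some constant $c_*$, then $\fint_Q|w-w_Q|\le\eps w_Q$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $L=n$ and $\delta=\rho_*=1/n$. Rescale each cube to the unit cube $Q$, and normalize the pressure by $\fint_QP_n=0$ and $\fint_Q|\nabla P_n|^2=1$. By (A), the $P_n$ are bounded in $H^1_{\rm loc}(\R^3)$. Along a subsequence, the coefficients $A_n$ converge locally in measure to a multiple of $I$, and $P_n$ converges weakly in $H^1_{\rm loc}$ to a harmonic function.

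The convergence is strong, as one sees by passing to the limit in
\[
\int\zeta A_n\nabla P_n\cdot\nabla P_n=-\int P_nA_n\nabla P_n\cdot\nabla\zeta,\qquad \zeta\in C_c^\infty(\R^3).
\]
By (B) the limit is affine, so $|\nabla P_n|\to1$ in $L^1(Q)$. The rescaled weight is $1+s_n|\nabla P_n|$ for some $s_n>0$. Its mean oscillation on $Q$ is therefore $o(1)$ times its mean, a contradiction.
\end{proof}

For a ball with $B_{64\rho}(y)\subset B_{\rho_*}$, we introduce the \emph{$(y,\rho)$-variables}: the position $X=(y'-y)/\rho$ of a point $y'$, a time $s$, and a weight $\omega$, given by
\begin{equation}\label{clock}
ds=\nu_\rho(dt):=\rho^{-2}w_{B_\rho(y)}(t)\,dt,\qquad \omega=w/w_{B_\rho(y)}(t).
\end{equation}
The change of time is $C^1$, and its origin can be chosen freely. In these variables, \eqref{RH}, \eqref{Ainf} and Lemma~\ref{FK} hold for $\omega$, and $\omega(B_R)$ is comparable to $1$ for $1\le R\le32$. The concentration equation becomes
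\begin{equation}\label{lin}
\sigma\partial_sc+\tilde b\cdot\nabla c=\dv(\tilde{\mathcal D}\nabla c),\qquad C^{-1}\omega I\le\tilde{\mathcal D}\le C\omega I,\qquad|\tilde b|\le C\omega .
\end{equation}
Lemmas \ref{small}--\ref{shrink} and Proposition~\ref{alt} are stated in these variables.

The exponent $p$ in \eqref{Ainf} may be large. It improves for sets outside which the concentration is almost constant.

\begin{lemma}\label{small}
There is $\delta_0\in(0,1/4]$ with the following property. Let $0<h<1\le R\le8$, let $E\subset B_R$ be open, and suppose that $|c-c_*|\le\delta_0$ on $B_R\setminus E$ for some constant $c_*$. Then
\[
|E\cap B_{R-h}|\le Ch^{-C}\omega(E)^{3/4}.
\]
\end{lemma}
\begin{proof}
By doubling, there is $C_1\ge1$ such that $\omega_{Q'}\ge\omega_Q/C_1$ whenever $Q'$ is a dyadic child of $Q$. Apply Lemma~\ref{flat} with $2\eps=(2C_1)^{-3}$ to obtain $L$ and $\delta$, and set $\delta_0=\min(\delta,1/4)$.

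Cover $B_{R-h}$ by at most $Ch^{-3}$ cubes $Q_0$ of side $h/(4L)$ from a fixed grid. Each satisfies $LQ_0\subset B_R$ and $\omega_{Q_0}\ge h^C/C$. Call a dyadic subcube $Q$ of $Q_0$ \emph{sparse} if $|E\cap LQ|\le\delta|Q|$. Lemma~\ref{flat} applies to every sparse cube.

Since $E$ is open, the maximal non-sparse subcubes $S$ cover $E\cap Q_0$. By \eqref{Ainf}, each of them satisfies $\omega(E\cap LS)\ge\omega_S|S|/C$. Fix $\Lambda=(2C_1)^n$ with $n\ge0$. Vitali's lemma, applied to the cubes $LS$, shows that those $S$ with $\omega_S\ge\omega_{Q_0}/\Lambda$ have total volume at most $C\Lambda\omega(E)/\omega_{Q_0}$.

To estimate the others, let $\mathcal F_0=\{Q_0\}$. Let $\mathcal F_{i+1}$ consist of the maximal dyadic subcubes $Q'$ of the sparse cubes $Q\in\mathcal F_i$ for which $\omega_{Q'}<\omega_Q/2$. By Lemma~\ref{flat}, these fill at most a fraction $2\eps$ of $Q$. By maximality, $\omega_{Q'}\ge\omega_Q/(2C_1)$.

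Suppose that $\omega_S<\omega_{Q_0}/\Lambda$ and that $S\subset Q\in\mathcal F_i$ with $i<n$. Then $\omega_S<\omega_Q/2$. So $Q$ strictly contains $S$ and is sparse, and $S$ lies in a cube of $\mathcal F_{i+1}$. By induction, all such $S$ lie in the union of $\mathcal F_n$, which has volume at most $\Lambda^{-3}|Q_0|$.

Summing over $Q_0$ gives
\[
|E\cap B_{R-h}|\le Ch^{-C}\Lambda\,\omega(E)+C\Lambda^{-3},
\]
and we choose $\Lambda$ comparable to $\omega(E)^{-1/4}$.
\end{proof}

The next lemma replaces the isoperimetric inequality in De Giorgi's method.

\begin{lemma}\label{connect}
For each $\eps>0$ there is $\delta>0$ such that the following holds if $\rho_*$ is small enough. Let $\chi\in H^1(B_{24})$ satisfy $0\le\chi\le1$ and $\int_{B_{24}}\omega|\nabla\chi|\le\delta$. Suppose that $|c-c_*|\le\delta$ on $\{\chi>0\}$ for some constant $c_*$. Then
\[
\int_{B_8}\omega\chi\le\eps\qquad\text{or}\qquad|\{\chi=0\}\cap B_{16}|\le\eps .
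\]
\end{lemma}
\begin{proof}
Take counterexamples with $\delta,\rho_*\to0$. Consider the $\R^4$-valued fields $(1,\nabla_yP)/w_{B_\rho(y)}$ as functions of $X$, and multiply them by $\chi_n$ to obtain $F_n=(F_n^0,F_n')$. Then $|F_n|$ is comparable to $\omega_n\chi_n$, so $F_n$ is bounded in $L^2(B_{24})$ by \eqref{RH}.

The hypotheses and the pressure equation show that $\nabla F^0_n$, $\curl F_n'$ and $\dv(A_nF_n')$ tend to zero in $L^1$. On $\{\chi_n>0\}$, the matrix $A_n$ is uniformly close to a constant multiple of $I$. Hence $\dv F_n'\to0$ in $W^{-1,5/4}$, and so $\Delta F_n\to0$ in $W^{-2,5/4}(B_{24})$.

A subsequence therefore converges weakly in $L^2$, and strongly in $W^{-1,5/4}$, to a harmonic field $F$. The interior estimate
\[
\|F_n-F\|_{L^{5/4}(B_{16})}\le C\|\Delta F_n\|_{W^{-2,5/4}(B_{24})}+C\|F_n-F\|_{W^{-1,5/4}(B_{24})}
\]
shows that it converges in $L^1(B_{16})$. Since $\int_{B_8}\omega_n\chi_n>\eps$, the field $F$ is not zero. Being analytic, it is non-zero almost everywhere. It follows that $|\{\chi_n=0\}\cap B_{16}|\to0$, a contradiction.
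\end{proof}

\subsection{Estimates for the concentration}
In this subsection $f$ and $g$ are affine functions of $c$ with constant coefficients, so they also solve \eqref{lin}.

Let $R\in\{1,4\}$, and suppose that $f\le1/\delta_0$ on $B_{2R}$. Set
\[
\lambda_j=\tfrac12(1-2^{-j}),\qquad E_j(s)=\{f(s)>\lambda_j\}\cap B_{R(1+2^{-j})},
\]
and write $V_j(s)=|E_j(s)|$ and $W_j(s)=\omega(E_j(s))$. For $s_1<s_2$ we have
\begin{align}
V_{j+1}(s_2)&\le C^{j+1}\Big(V_j(s_1)+\int_{s_1}^{s_2}W_j\Big),\label{E1}\\
\int_{s_1}^{s_2}W_{j+1}&\le C^{j+1}\Big(\sup_{[s_1,s_2]}V_j\Big)^{2/3}\Big(V_j(s_1)+\int_{s_1}^{s_2}W_j\Big).\label{E2}
\end{align}
To see this, let $\zeta$ be a cut-off between the two balls and test \eqref{lin} with $(f-\lambda_j)_+\zeta^2$. The drift is absorbed by Young's inequality. For $v=(f-\lambda_j)_+\zeta$ we obtain
\[
\sup_{[s_1,s_2]}\int v^2+\int_{s_1}^{s_2}\!\!\int\omega|\nabla v|^2\le C4^j\Big(V_j(s_1)+\int_{s_1}^{s_2}W_j\Big).
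\]
Since $v\ge2^{-j-2}$ on $E_{j+1}$, this gives \eqref{E1}. Together with Lemma~\ref{FK} it gives \eqref{E2}.

It is essential that the next lemma does not depend on $S$, because a short interval of physical time may be arbitrarily long in the variable $s$.

\begin{lemma}\label{leak}
There is $\eps_1\in(0,1)$ with the following property. Let $f\le1$ on $B_2\times[0,S]$ and $f(0)\le0$ on $B_2$. Suppose that
\[
\int_I\omega(\{f>0\}\cap B_2)\,ds\le\eps_1
\]
for every interval $I\subset[0,S]$ of length at most $1$. Then $f\le1/2$ on $B_1\times[0,S]$.
\end{lemma}
\begin{proof}
Take $R=1$. We find numbers $Y_j\le1$, for even $j$, such that
\begin{equation}\label{ind}
\int_IW_j\le Y_j+Y_j^p|I|\qquad\text{for all intervals }I\subset[0,S].
\end{equation}
For $j=0$ we may take $Y_0=\eps_1^{1/p}$. Assume \eqref{ind}, write $Y=Y_j$, and fix $s\in[0,S]$.

If $s\le Y^{1-p}$, put $s_1=0$, so that $V_j(s_1)=0$. Otherwise choose $s_1\in[s-Y^{1-p},s]$ with $W_j(s_1)\le2Y^p$; then $V_j(s_1)\le CY$ by \eqref{Ainf}. In both cases $\int_{s_1}^sW_j\le2Y$. Hence \eqref{E1} gives $V_{j+1}\le C^{j+1}Y$ throughout $[0,S]$.

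Since $W_{j+1}\le W_j$, it now follows from \eqref{E2} that
\[
\int_IW_{j+2}\le C^{j+1}Y^{2/3}\big(Y+Y^p|I|\big).
\]
So \eqref{ind} holds at the next step with $Y_{j+2}=C^{j+1}Y_j^{1+2/(3p)}$. If $\eps_1$ is small enough, then $Y_j\le1$ for all $j$ and $Y_j\to0$. The conclusion follows.
\end{proof}

The following lemma needs no information at the initial time.

\begin{lemma}\label{flush}
There is $\eps_2\in(0,1)$ with the following property. Let $f\le1/\delta_0$ on $B_8\times[0,1]$. Suppose that $|c-c_*|\le\delta_0$ at every point of this cylinder where $f\le1/2$, for some constant $c_*$. If
\[
\int_0^1\omega(\{f>0\}\cap B_8)\,ds\le\eps_2,
\]
then $f\le1/2$ on $B_4\times[1/2,1]$.
\end{lemma}
\begin{proof}
Take $R=4$. By Lemma~\ref{small}, $V_{j+1}\le C^{j+1}W_j^{3/4}$ at each time. Put $U_j=\int_{\lambda_j}^1W_j\,ds\le1$, and choose $s'\in[\lambda_j,\lambda_{j+1}]$ with $W_j(s')\le2^{j+2}U_j$. Then $V_{j+1}(s')\le C^{j+1}U_j^{3/4}$.

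By \eqref{E1}, $V_{j+2}\le C^{j+1}U_j^{3/4}$ on $[s',1]$. By \eqref{E2}, $U_{j+3}\le C^{j+1}U_j^{5/4}$. Thus $U_j\to0$ if $U_0\le\eps_2$ is small enough.
\end{proof}

\begin{lemma}\label{shrink}
For $\delta,\eps,\eps'>0$ there is $\eta\in(0,1/3]$ such that the following holds if $\rho_*$ is small enough. Let $g=\beta(c-c_*)$ with $|\beta|\ge1$, and let $g\ge0$ on $B_{32}\times[0,S]$, where $S\le3$. If $|\{g(0)\ge\delta\}\cap B_8|\ge\eps$, then
\[
\int_0^S\omega(\{g<\eta\}\cap B_8)\,ds\le\eps'.
\]
\end{lemma}
\begin{proof}
We first propagate positivity. For $0<\gamma<\min(\delta,1/3)$ let
\[
H(g)=\log\frac{\delta+\gamma}{\min(g,\delta)+\gamma},\qquad\Lambda=H(0).
\]
Then $0\le H\le\Lambda$, and $H''\ge(H')^2$ in the sense of distributions. Let $\zeta$ be a cut-off between $B_8$ and $B_{16}$. Testing \eqref{lin} with $H'(g)\zeta^2$ gives
\[
\frac d{ds}\int\sigma H(g)\zeta^2\le C\omega(B_{16})\le C .
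\]
Put $Z=\int\sigma\zeta^2$. We have $H=0$ where $g\ge\delta$, and $H\ge\Lambda-\log2$ where $g\le\gamma$. Therefore
\[
(\Lambda-\log2)\Big(Z-\int_{\{g(s)>\gamma\}}\sigma\zeta^2\Big)\le\Lambda(Z-\eps/C)+C .
\]
Fixing $\gamma$ small, so that $\Lambda$ is large, we find $\eps''>0$ with
\begin{equation}\label{pos}
|\{g(s)>\gamma\}\cap B_{16}|\ge\eps''\qquad\text{for all }s\in[0,S].
\end{equation}

Next let $\gamma_i=2^{-i}\gamma$ and $\chi_i=\min\{1,(2-2g/\gamma_i)_+\}$. Since $0\le(\gamma_i-g)_+\le\gamma_i$, the energy inequality for this function gives
\[
\int_0^S\!\!\int_{B_{24}}\omega|\nabla\chi_i|^2\le C .
\]
The gradient $\nabla\chi_i$ vanishes almost everywhere outside $\{\gamma_{i+1}<g<\gamma_i\}$, and these sets are disjoint. For each $n$, the Cauchy--Schwarz inequality thus gives some $i\in[n,2n]$ with
\[
\int_0^S\!\!\int_{B_{24}}\omega|\nabla\chi_i|\le Cn^{-1/2}.
\]
Outside a set of times of measure $Cn^{-1/4}$, the inner integral is at most $n^{-1/4}$. Also $|c-c_*|\le2^{-n}$ on $\{\chi_i>0\}$.

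For large $n$, we apply Lemma~\ref{connect} at the remaining times with tolerance $\min(\eps'/6,\eps''/2)$. Its second alternative is excluded by \eqref{pos}, so $\int_{B_8}\omega\chi_i\le\eps'/6$. Since $\chi_i=1$ on $\{g<\gamma_{2n+1}\}$,
\[
\int_0^S\omega(\{g<\gamma_{2n+1}\}\cap B_8)\,ds\le\eps'/2+Cn^{-1/4}.
\]
It remains to fix $n$ large and take $\eta=\gamma_{2n+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}
We combine the last three lemmas into the statement described in the introduction.

\begin{proposition}\label{alt}
There is $\eta>0$ such that the following holds if $\rho_*$ is small enough, for every $S>0$. Let $g=\beta(c-c_*)$ with $|\beta|\ge1$, and let $0\le g\le1$ on $B_{32}\times[0,S]$. Suppose that $g(0)\ge1/3$ on $B_2$, and that $g(X,S)<\eta/2$ for some $X\in B_1$. Then there is $s\in(0,S)$ such that $g(s)\le1/4$ on $B_4$.
\end{proposition}
\begin{proof}
By \eqref{Ainf}, there is $\eps_3\in(0,|B_2|)$ such that $\omega(E)\le\eps_2$ for all $E\subset B_8$ with $|E|<\eps_3$. Take $\eta$ from Lemma~\ref{shrink} with $(\delta,\eps,\eps')=(\delta_0/2,\eps_3,\eps_1)$.

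The function $f=1-g/\eta$ satisfies $f\le1$ and $f(0)\le0$ on $B_2$, but violates the conclusion of Lemma~\ref{leak}. So there is an interval $[s_1,s_2]\subset[0,S]$ of length at most $1$ with
\[
\int_{s_1}^{s_2}\omega(\{g<\eta\}\cap B_2)\,ds>\eps_1 .
\]
Applying Lemma~\ref{shrink} on $[s,s_2]$, we deduce that
\begin{equation}\label{fill}
|\{g(s)\ge\delta_0/2\}\cap B_8|<\eps_3\qquad\text{whenever }\max(0,s_2-3)\le s\le s_1 .
\end{equation}
This inequality is false at $s=0$. Hence $s_2>3$, and \eqref{fill} holds on $[s_2-3,s_2-2]$.

On that interval we apply Lemma~\ref{flush} to $f=g/\delta_0-1/2$. Its hypotheses hold by the choice of $\eps_3$, and because $f\le1/2$ implies $|c-c_*|\le g\le\delta_0$. We conclude that $g(s_2-2)\le\delta_0\le1/4$ on $B_4$.
\end{proof}

We return to the variables of \eqref{chart}. Let $M$ and $m$ be the upper and lower limits of $c$ at $(0,T)$, and suppose that $M>m$. For $R_0\le\rho_*/2$ and $t_1\in(t_0,T)$, let $M'$ and $m'$ be the supremum and infimum of $c$ on $B_{R_0}\times[t_1,T)$. Define
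\[
g^+=\frac{M'-c}{M'-m'},\qquad g^-=1-g^+ .
\]
For $R_0$ small and $t_1$ close to $T$, both functions have lower limit less than $\eta/2$ at $(0,T)$. Fix such an $R_0$.

Choose a non-negative, non-zero $\zeta\in C_c^\infty(B_{R_0/16})$. By \eqref{chart} and \eqref{energy}, the function $t\mapsto\int\sigma c\,\zeta$ is uniformly continuous on $[0,T)$. After increasing $t_1$, we may therefore assume that
\begin{equation}\label{slow}
\Big|\int\sigma\big(c(t)-c(t')\big)\zeta\Big|<\frac{M-m}2\int\sigma\zeta\qquad\text{for all }t,t'\in[t_1,T).
\end{equation}

One of $g^\pm$, say $g_1$, is at least $1/2$ at $(0,t_1)$. By continuity, $g_1(t_1)\ge1/3$ on $B_{2\rho_1}$, where $\rho_1=2^{-n}R_0/32$ and $n$ is large. Set $\rho_{i+1}=2\rho_i$ and $g_{i+1}=1-g_i$.

Suppose that $i\le n+1$ and that $g_i(t_i)\ge1/3$ on $B_{2\rho_i}$ for some $t_i\in[t_1,T)$. At some later time before $T$, $g_i$ takes a value less than $\eta/2$ in $B_{\rho_i}$. Since $32\rho_i\le R_0$, Proposition~\ref{alt} applies in the $(0,\rho_i)$-variables. It gives $t_{i+1}\in(t_i,T)$ with
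\[
g_{i+1}(t_{i+1})\ge3/4\qquad\text{on }B_{4\rho_i}=B_{2\rho_{i+1}} .
\]
This allows us to continue by induction.

The last two steps show that $g_{n+1}(t_{n+1})\ge3/4$ and $g_{n+1}(t_{n+2})\le1/4$ on $B_{R_0/16}$. So $c(t_{n+2})-c(t_{n+1})$ has one sign on this ball, and modulus at least $(M-m)/2$. This contradicts \eqref{slow}. Hence $M=m$. \qed

\subsection{Proof of Theorem \ref{holder}}
By Theorem~\ref{limit}, there is a cylinder $B_{R_0}\times[t_1,T)$ on which the oscillation of $c$ is as small as we wish, and in particular at most $\delta_0$. Lemma~\ref{flat}, with a small fixed $\eps$, then applies to the cube circumscribed about each sufficiently small ball $B_\rho(y)$ with $y\in B_{R_0/2}$. It gives $w_{B_{\rho/2}(y)}\ge\frac12w_{B_\rho(y)}$. In the notation of \eqref{clock},
\begin{equation}\label{nest}
\nu_{\rho/2}\ge2\nu_\rho\qquad\text{on }[t_1,T).
\end{equation}

Fix such a point $y$ and a time $t\in[(t_1+T)/2,T)$. Let $J_\rho$ be the interval ending at $t$ with $\nu_\rho(J_\rho)=1$. Since $w\ge1$, its length is at most $\rho^2$. So $J_\rho\subset[t_1,T)$ for all $\rho$ below a threshold independent of $y$ and $t$. Let $O(\rho)$ be the oscillation of $c$ on $B_{32\rho}(y)\times J_\rho$.

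Suppose that $O(\rho)>0$, and pass to the $(y,\rho)$-variables, in which $J_\rho=[0,1]$. One of the functions $(\sup c-c)/O(\rho)$ and $(c-\inf c)/O(\rho)$, call it $g$, satisfies $g(0)\ge1/2$ on at least half of $B_8$. Lemma~\ref{shrink} gives a fixed $\eta'>0$ with
\[
\int_0^1\omega(\{g<\eta'\}\cap B_8)\,ds\le\eps_2 .
\]
Since the oscillation of $c$ is at most $\delta_0$, Lemma~\ref{flush} applies to $f=1-g/\eta'$. It shows that $g\ge\eta'/2$ on $B_4\times[1/2,1]$.

By \eqref{nest}, this cylinder contains the one defining $O(\rho/8)$. Therefore
\[
O(\rho/8)\le(1-\eta'/2)\,O(\rho).
\]
Iteration bounds $c(\cdot,t)$ in $C^\alpha$ near the origin, uniformly in $t$. The same is then true of $A$. The Schauder estimates and \eqref{energy} bound $\nabla P$, and hence $u$, in $C^\alpha$ on a smaller ball. \qed

\medskip
Theorem~\ref{cone} follows from Proposition~\ref{coneprop} and Theorem~\ref{holder}.

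To prove Theorem~\ref{main}, take the maximal solution of Proposition~\ref{local} and suppose that $T^*<\infty$. By Proposition~\ref{axiprop}, every point $(x_0,T^*)$ is unbranched. Theorem~\ref{holder} and the compactness of $\overline\Omega$ show that $u$ is bounded on $\Omega\times[0,T^*)$. This contradicts Proposition~\ref{local}, so $T^*=\infty$. \qed

\medskip
We also obtain large solutions without symmetry on any prescribed time interval.

\begin{corollary}
Let $k,\phi,c_0$ be as in Theorem~\ref{main}, and let $T<\infty$. Every $\tilde c_0\colon\Omega\to[0,1]$ that is sufficiently close to $c_0$ in $W^{1,\infty}(\Omega)$ gives rise to a regular solution on $[0,T]$.
\end{corollary}
\begin{proof}
Choose $N>1+\sup_{\Omega\times[0,T]}|u|$, and let $(\tilde c^N,\tilde u^N)$ solve the truncated problem with datum $\tilde c_0$. By \eqref{stab} and the pressure equation, $\tilde u^N\to u$ in $L^\infty(0,T;L^2)$ as $\tilde c_0\to c_0$. The velocities $\tilde u^N(t)$ are uniformly bounded in $C^\alpha$, so the convergence is uniform. Hence the truncation is inactive when $\tilde c_0$ is close to $c_0$.
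\end{proof}

\section{Conclusions}
We have shown that pressure-driven axisymmetric displacement with Bear--Scheidegger dispersion is globally well-posed for every mobility ratio. The symmetry enters only through conditions (A) and (B). Consequently, if a general three-dimensional solution breaks down, then one of these conditions fails at some point at the final time. Near an interior singular point, moreover, the velocity must leave every acute cone, even one whose axis moves in time.

Global regularity without symmetry remains open, and our argument meets two specific obstacles there. First, we have no substitute for the univalence that gave the doubling property (A). Secondly, (B) can fail at a stagnation point. If $u$ vanishes there to second order, the clocks $\nu_\rho$ no longer accelerate as $\rho$ decreases, and the proofs of Lemmas~\ref{small} and~\ref{flush} break down. Wells and gravity can create stagnation points even in axisymmetric flows, so that case would be a natural next step.

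\end{document}
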